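\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{t}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Low-degree limits of higher $q,t$-Catalan numbers]
{Low-degree limits of higher $q,t$-Catalan numbers and diagonal coinvariants}
\author{Claude}
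\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher $q,t$-Catalan numbers count minimal generators of powers of the
diagonal ideal. Their coefficients near the top degree are partition numbers,
but almost all generators have much smaller degree. We prove two limit theorems
in low degrees. The first is an asymptotic form of Chevalley's theorem. It holds
uniformly for all isotypic components of all powers of the diagonal ideal in two
sets of variables, and of the polynomial ring in any number of sets. It gives an
asymptotic formula for the multivariate Catalan numbers. The second theorem
determines the exponential growth rate of the coefficient of $q^{d_1}t^{d_2}$
whenever $d_1,d_2=o(n^2)$. This rate is an explicit function of the single ratio
$d_1d_2/n^3$.
\end{abstract}
\maketitle

\section{Introduction}
Garsia and Haiman \cite{GH} defined polynomials $C^{(m)}_n(q,t)$ whose values at
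$q=t=1$ are the numbers $\frac1{mn+1}\binom{mn+n}{n}$. By Haiman's work
\cite{H01,H02}, these higher $q,t$-Catalan numbers record the bidegrees of the
minimal generators of the $m$-th power of the diagonal ideal of $(\C^2)^n$.
Their description by lattice paths was established by Garsia and Haglund
\cite{GHag} for $m=1$ and by Mellit \cite{M} in general. Two lines of later work
are relevant here:

$\bullet$ \emph{Limits and individual coefficients.}
Lee, Li, and Loehr \cite{LLL} showed that $q^{m\binom n2}C_n^{(m)}(q^{-1},t)$
tends to $\prod_{i\ge1}(1-tq^i)^{-1}$. They also identified the coefficients
within $n-6$ of the top degree as partition numbers, extending \cite{LL}. For
$m=1$, Hawkes \cite{Haw} described the terms within $2n-8$ of the top degree.
Cavey \cite{Ca2} found the limit for fixed $n$ and $m\to\infty$. The
specializations $t=1/q$ and $t=1$ were analyzed asymptotically in \cite{CWW} and
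\cite{HP}.

$\bullet$ \emph{More sets of variables.}
Haiman \cite{H94} and Bergeron and Pr\'eville-Ratelle \cite{BP} made conjectures
about diagonal coinvariants in three sets of variables. Bergeron \cite{B} treated
any number of sets and proposed a product formula for the components of degree
at most $n$. Ercan \cite{E} recently disproved several conjectures of Haiman in
more than two sets, where no formula for the Hilbert series is known.

The top degree of $C_n^{(m)}(q,t)$ has order $n^2$, while the degree of a typical
generator and the lowest degree both have order $n^{3/2}$. The coefficient
formulas above therefore concern an exponentially small proportion of the
generators. For positive real $q$ and $t$, the limit in \cite{LLL} describes the
region $q>\max(1,t)$ and its mirror image. It leaves out the square $0<q,t<1$,
where the low degrees dominate.

Our first main result (Theorem \ref{thm:main1}) gives the limit in this square.
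It comes from a freeness theorem, and it also applies to every irreducible
representation in the diagonal coinvariants of any number of sets of variables.
Our second main result (Theorem \ref{thm:main2}) gives the exponential order of
every coefficient of $C^{(m)}_n(q,t)$ whose degree is $o(n^2)$.

The statements use the definitions (a)--(d) below.
\medskip

\noindent(a) Let $m\ge1$. An \emph{$m$-Dyck word} of length $n$ is a word
$\gamma_1\cdots\gamma_n$ in the letters $\N=\{0,1,2,\dots\}$ with $\gamma_1=0$ and
$\gamma_{i+1}\le\gamma_i+m$. Put $\area(\gamma)=\sum_i\gamma_i$ and
\[
\dinv_m(\gamma)=\sum_{i<j}\max(0,m-|\gamma_i-\gamma_j|)
+\#\{i<j:1\le\gamma_i-\gamma_j\le m\}.
\]
Summing over these words, set
$C_n^{(m)}(q,t)=\sum_\gamma q^{\area(\gamma)}t^{\dinv_m(\gamma)}$.
\medskip

\noindent(b) Let $R$ be the ring of polynomial functions of $n$ points
$P_1,\dots,P_n\in\C^r$, with its $\N^r$-grading and its action of $S_n$. Let
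$\mathfrak m$ be its homogeneous maximal ideal, and let $I$ be the ideal
generated by the alternating polynomials. For $r=2$ put
$M^{(m)}=I^m/\mathfrak mI^m$. The theorems of Haiman and Mellit mentioned above
give
\begin{equation}\label{eq:known}
C_n^{(m)}(q,t)=\sum_{d_1,d_2}q^{d_1}t^{d_2}\dim M^{(m)}_{d_1,d_2}.
\end{equation}

\noindent(c) The ring $\Lambda=R^{S_n}$ is generated by the polarized power sums
$p_\nu=\sum_iP_i^\nu$ with $\nu\in\N^r$ and $1\le|\nu|\le n$ \cite{W}. Let
$\Lambda_+=\Lambda\cap\mathfrak m$. For $m\ge0$ and an irreducible representation
$V_\lambda$ of $S_n$, put
\[
U^{(m)}_\lambda=\Hom_{S_n}(V_\lambda,I^m),\qquad
\overline U{}^{(m)}_\lambda=U^{(m)}_\lambda/\Lambda_+U^{(m)}_\lambda,
\]
where $I^0=R$. Write $\cH(\,\cdot\,;\bq)$ for the Hilbert series in
$\bq=(q_1,\dots,q_r)$.

For $m=0$, the series $F_\lambda(\bq)=\cH(\overline U{}^{(0)}_\lambda;\bq)$ is the
graded multiplicity of $V_\lambda$ in the diagonal coinvariant ring
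$R/\Lambda_+R$. The polynomial $F_{(1^n)}$ is the \emph{multivariate Catalan
number}. For $r=2$, $m\ge1$ and $V_\lambda=\sgn^{\otimes m}$, the module
$U_\lambda^{(m)}$ is the span $A^m$ of the products of $m$ alternating
polynomials, and $\overline U{}^{(m)}_\lambda=M^{(m)}$.
\medskip

\noindent(d) Call a finite set $D\subset\N^r\setminus\{0\}$ \emph{star-shaped} if
it contains every nonzero lattice point on the segment from $0$ to any of its
elements. For $\bq\in(0,1)^r$ put
\[
E(\bq)=\prod_{\nu\in\N^r\setminus\{0\}}(1-\bq^\nu).
\]

\begin{thm}\label{thm:main1}
Suppose that $r=2$ and $m\ge0$, or that $r\ge1$ and $m=0$. Let $n\ge2$,
$\lambda\vdash n$ and $U=U_\lambda^{(m)}$.

{\rm(i)} If $D$ is star-shaped and $|D|\le n$, then the $p_\nu$ with $\nu\in D$
are algebraically independent, and $U$ is a free module over
$\C[p_\nu:\nu\in D]$.

{\rm(ii)} For every such $D$ and every $\bq\in(0,1)^r$,
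\[
\prod_{1\le|\nu|\le n}(1-\bq^\nu)\le\frac{\cH(\overline U;\bq)}{\cH(U;\bq)}
\le\prod_{\nu\in D}(1-\bq^\nu).
\]

{\rm(iii)} If $\bq\in(0,1)^r$ satisfies
$\prod_{j=1}^r\bigl(1+\frac{4\log n}{\log(1/q_j)}\bigr)\le n$, then
\[
1\le\frac{\cH(\overline U;\bq)}{E(\bq)\,\cH(U;\bq)}\le\frac n{n-1}.
\]
\end{thm}

For $r=1$ and $D=\{1,\dots,n\}$, part (i) is Chevalley's theorem \cite{Ch} for
$S_n$, and the two bounds in (ii) coincide. For $r=2$ and
$D=\{(0,1),\dots,(0,n)\}$, part (i) amounts to Haiman's theorem \cite{H01} that
$I^m$ is free over one set of variables. Our proof for $m\ge1$ relies on his
vanishing theorem. When $r\ge2$, the ring $R$ is not free over $\Lambda$. Part
(iii) says that each isotypic component still has nearly the Hilbert series of a
free module.

\begin{cor}\label{cor:limits}
Fix $q,t\in(0,1)$ and $\bq\in(0,1)^r$, and let $n\to\infty$.

{\rm(i)} Uniformly in $m\ge1$,
\[
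\frac{C_n^{(m)}(q,t)}{\cH(A^m;q,t)}\longrightarrow
\prod_{(i,j)\ne(0,0)}(1-q^it^j).
\]

{\rm(ii)} Uniformly in $\lambda\vdash n$, we have
$F_\lambda(\bq)\sim E(\bq)\,s_\lambda(\bq^\nu:\nu\in\N^r)$, where $s_\lambda$ is
the Schur function.

{\rm(iii)} Let $r\ge2$. Define $z>0$ by $\sum_{\nu\in\N^r}z\bq^\nu/(1+z\bq^\nu)=n$,
and put $\sigma^2=\sum_{\nu\in\N^r}z\bq^\nu/(1+z\bq^\nu)^2$. Then
\[
F_{(1^n)}(\bq)\sim\frac{z^{-n}}{\sigma\sqrt{2\pi}}
\prod_{\nu\in\N^r}(1+z\bq^\nu)\prod_{\nu\ne0}(1-\bq^\nu).
\]
\end{cor}

We turn to individual coefficients. Fix $m\ge1$, and for $x,X>0$ define
\[
\varphi(x)=\log\frac{(1-e^{-(m+1)x})^{m+1}}{(1-e^{-x})(1-e^{-mx})^m}-m^2x,
\qquad \kappa=\log\frac{(m+1)^{m+1}}{m^m},
\]
\[
J_1(X)=\int_0^X\bigl(\varphi(x)-\varphi(X)\bigr)dx,\qquad
J_2(X)=\frac12\int_0^X\bigl(\varphi(x)-\varphi(X)\bigr)^2dx,
\]
\[
\Theta(X)=\frac{J_2(X)^2}{J_1(X)^3},\qquad
S(X)=\varphi(X)+\frac{3J_2(X)}{J_1(X)}.
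\]
For example, $\varphi(x)=2\log(1+e^{-x})-x$ and $\kappa=\log4$ when $m=1$. We will
see that $\Theta$ is a decreasing bijection from $(0,\infty)$ to
$(2m^2/9,\,2m(m+1)/9)$. We will also see that the following function is
continuous on $[0,\infty]$:
\[
\eta_m(\theta)=
\begin{cases}
0,&\text{if }\theta\le 2m^2/9;\\
S(X),&\text{if }\theta=\Theta(X);\\
\kappa,&\text{if }\theta\ge2m(m+1)/9.
\end{cases}
\]

\begin{thm}\label{thm:main2}
Fix $m\ge1$ and a sequence $\varepsilon_n\to0$. Then, uniformly for all integers
$0\le d_1,d_2\le\varepsilon_nn^2$,
\[
\frac1n\log\bigl(1+\dim M^{(m)}_{d_1,d_2}\bigr)
=\eta_m\Bigl(\frac{d_1d_2}{n^3}\Bigr)+o(1).
\]
\end{thm}

Thus the growth rate is constant along hyperbolas. The sum of all the
coefficients is $e^{\kappa n+o(n)}$, so a single coefficient attains the full rate
once $d_1d_2\ge2m(m+1)n^3/9$. The theorem gives only the exponential order, and it
does not cover degrees of order $n^2$.

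Notation and known results are collected in \S2. Theorem \ref{thm:main1} and
Corollary \ref{cor:limits} are proved in \S3, and Theorem \ref{thm:main2} is
proved in \S4. These two sections are independent. Two conjectures are stated in
\S5. The appendix (\S6) explains the standard identifications that we use.

\section{Notation and Background}
\subsection{Notation}
\begin{itemize}
\item For $\nu\in\N^r$, the sum of the entries is $|\nu|$ and the Euclidean
length is $\|\nu\|$.
\item A \emph{profile} of size $n$ is a sequence $v=(v_0,v_1,\dots)$ in $\N$ with
sum $n$ and $v_0\ge1$. Its \emph{area} is $\sum_iiv_i$. A word has profile $v$ if
it contains each letter $i$ exactly $v_i$ times.
\item With $v_i=0$ for $i<0$, put $u_i=v_{i-1}+\dots+v_{i-m}$ and
\[
f(v)=\frac12\sum_iu_i^2-\frac{mn}2.
\]
Expanding the squares shows that
$f(v)=\sum_{i<j}\max(0,m-|\gamma_i-\gamma_j|)$ for any word $\gamma$ with
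profile $v$.
\item $Q_v(t)$ is the sum of $t^{\dinv_m(\gamma)}$ over the $m$-Dyck words with
profile $v$, and $[t^b]Q_v$ is its coefficient of $t^b$.
\end{itemize}

\subsection{Known results}
The first is a formula of Loehr \cite{L}. Its short proof is recalled in \S6.
In terms of Gaussian binomial coefficients,
\begin{equation}\label{eq:loehr}
Q_v(t)=t^{f(v)}\prod_{i\ge1}\qbin{v_i+u_i-1}{v_i}.
\end{equation}
Here a factor equals $1$ if $v_i=0$, and it equals $0$ if $u_i=0<v_i$.

Next, the Hilbert scheme $\Hilb^n(\C^2)$ is smooth of dimension $2n$. The fiber of
the Hilbert--Chow morphism over a cycle supported at $\ell$ distinct points has
dimension $n-\ell$ \cite{Br}. Let $\mathcal P$ be the Procesi bundle, and let
$\mathcal O(1)$ be the determinant of the tautological bundle.

\begin{thm}[Haiman \cite{H01,H02}]\label{thm:haiman}
Let $r=2$ and $m\ge0$. The vector bundle $\mathcal P\otimes\mathcal O(m)$ on
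$\Hilb^n(\C^2)$ has no higher cohomology, and its module of global sections is
isomorphic to $I^m$ over $R$.
\end{thm}

Finally, we record the denominator in Corollary \ref{cor:limits}(i), although no
proof below needs it. Cavey's description of the leading monomials of $A^m$
\cite{Ca1} gives
\[
\cH(A^m;q,t)=\sum_v\frac{q^{\sum_iiv_i}\,t^{f(v)}}
{\prod_i(1-t)(1-t^2)\cdots(1-t^{v_i})},
\]
where $v$ runs over all sequences in $\N$ with sum $n$.

\section{Limits of the Algebraic Higher $q,t$-Catalan Numbers}
We begin with the Ray Lemma, which bounds the dimension of the zero set of a
family of weighted power sums. We apply it to $(\C^r)^n$ and to each stratum of
the Hilbert scheme to obtain freeness. The limits then follow by comparing
Hilbert series.

\begin{lem}[Ray Lemma]\label{lem:ray}
Let $D\subset\N^r\setminus\{0\}$ be star-shaped, and let $w_1,\dots,w_\ell$ be
positive real numbers. The common zero set in $(\C^r)^\ell$ of the polynomials
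$p^w_\nu=\sum_{i=1}^\ell w_iP_i^\nu$, for $\nu\in D$, has codimension at least
$\min(|D|,\ell)$.
\end{lem}
\begin{proof}
Deleting an element of largest length leaves $D$ star-shaped, so we may assume
that $K=|D|\le\ell$. The zero set is a cone. It therefore suffices to find a
linear subspace of dimension $K$ that meets it only at the origin.

There are distinct primitive vectors $\pi_1,\dots,\pi_h$ and positive integers
$k_1,\dots,k_h$ such that $D=\{j\pi_c:1\le c\le h,\ 1\le j\le k_c\}$. Split
$\{1,\dots,K\}$ into blocks $B_c$ of sizes $k_c$. Let
$\tau_c=(\tau_{c1},\dots,\tau_{cr})$ be the unit vector $\pi_c/\|\pi_c\|$. For a
real number $T>1$, consider the subspace with coordinates $s_1,\dots,s_K$ given by
\[
P_i=s_i\,(T^{\tau_{c1}},\dots,T^{\tau_{cr}})\quad(i\in B_c),\qquad
P_i=0\quad(i>K).
\]
On this subspace,
\[
p^w_\nu=\sum_{c=1}^hT^{\langle\tau_c,\nu\rangle}\sum_{i\in B_c}w_is_i^{|\nu|}.
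\]
Let $\nu=j\pi_c$. Then $\langle\tau_c,\nu\rangle=\|\nu\|$, and
$\langle\tau_{c'},\nu\rangle<\|\nu\|$ for $c'\ne c$ by the Cauchy--Schwarz
inequality. Hence, as $T\to\infty$, the form $T^{-\|\nu\|}p_\nu^w$ converges to
\[
\sum_{i\in B_c}w_iz_i^{\,j},\qquad\text{where }z_i=s_i^{|\pi_c|}.
\]

Suppose that these limits vanish for one $c$ and all $1\le j\le k_c$. The $z_i$
with $i\in B_c$ take at most $k_c$ distinct nonzero values, and each value carries
a positive total weight. A Vandermonde determinant then shows that there is no
nonzero value. So the $K$ limit forms have no common zero on the unit sphere of
$\C^K$. By compactness, neither do the forms $p^w_\nu$ when $T$ is large.
\end{proof}

\begin{prop}\label{prop:koszul}
Let $r$ and $m$ be as in Theorem \ref{thm:main1}, and let $D$ be star-shaped with
$|D|\le n$. The Koszul complex of $(p_\nu)_{\nu\in D}$ on $I^m$ has no homology in
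positive degrees.
\end{prop}
\begin{proof}
Put $K=|D|$. If $m=0$, Lemma \ref{lem:ray} shows that these $K$ forms cut out a
subset of codimension $K$ in $(\C^r)^n$. They are therefore a regular sequence in
$R$.

Now let $r=2$. View the $p_\nu$ as functions on $\Hilb^n(\C^2)$ through the
Hilbert--Chow morphism, and let $Y$ be their zero scheme. Consider the subschemes
with cycle $w_1P_1+\dots+w_\ell P_\ell$, where the multiplicities $w_i\ge1$ are
fixed and the points $P_i$ are distinct. On this stratum $p_\nu=p_\nu^w$. By Lemma
\ref{lem:ray}, the stratum meets $Y$ in dimension at most
\[
\bigl(2\ell-\min(K,\ell)\bigr)+(n-\ell)=n+\max(\ell-K,0)\le2n-K.
\]
There are finitely many strata, so $Y$ has codimension $K$ in a smooth variety.

It follows that the Koszul complex of the $p_\nu$ on the vector bundle
$\mathcal F=\mathcal P\otimes\mathcal O(m)$ is a left resolution of
$\mathcal F|_Y$. Its terms are direct sums of copies of $\mathcal F$, so they are
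acyclic by Theorem \ref{thm:haiman}. Its complex of global sections therefore
computes $H^*(Y,\mathcal F|_Y)$, and so has no homology in positive homological
degrees. By Theorem \ref{thm:haiman}, this is the Koszul complex on $I^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
(i) Let a polynomial ring $B$ in $|D|$ variables act on $I^m$ through the $p_\nu$.
Proposition \ref{prop:koszul} says that $\operatorname{Tor}^B_1(I^m,\C)=0$. The
same holds for the direct summand $U$. Since $U$ is graded and bounded below, it
is free over $B$. The same argument shows that $I^m\ne0$ is free, so $B$ embeds in
$\Lambda$.

(ii) Every $V_\lambda$ occurs in $R$. Multiplying by the $m$-th power of a nonzero
alternating polynomial shows that every $V_\lambda$ also occurs in $I^m$. So
$U\ne0$. All the Hilbert series involved converge on $(0,1)^r$.

By (i), the quotient $U/\sum_{\nu\in D}p_\nu U$ has Hilbert series
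$\cH(U;\bq)\prod_{\nu\in D}(1-\bq^\nu)$. It maps onto $\overline U$, which gives
the upper bound.

For any graded quotient module $W$ of $U$, we have
$\cH(p_\nu W;\bq)\le\bq^\nu\cH(W;\bq)$. Hence
\[
\cH(W/p_\nu W;\bq)\ge(1-\bq^\nu)\,\cH(W;\bq).
\]
Applying this to the generators of $\Lambda$ one at a time gives the lower bound.

(iii) Put $\beta_j=\log(1/q_j)$ and $D=\{\nu\ne0:\bq^\nu>n^{-4}\}$. This set is
star-shaped, and $|D|\le\prod_j(1+4\log n/\beta_j)\le n$. Since
$(1-e^{-x})^{-1}\le1+1/x$ for $x>0$,
\[
\sum_{\nu\notin D,\ \nu\ne0}\bq^\nu\le n^{-2}\sum_{\nu\in\N^r}\bq^{\nu/2}
\le n^{-2}\prod_j(1+2/\beta_j)\le\frac1n.
\]
Therefore $E(\bq)\ge(1-1/n)\prod_{\nu\in D}(1-\bq^\nu)$, and (iii) follows from
(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
For fixed $\bq$, the hypothesis of Theorem \ref{thm:main1}(iii) holds for all
large $n$. This gives (i). As $R$ is the $n$-th tensor power of the polynomial
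ring in $r$ variables, Schur--Weyl duality gives
$\cH(U^{(0)}_\lambda;\bq)=s_\lambda(\bq^\nu:\nu\in\N^r)$. This proves (ii).

For (iii), let $Z$ be a sum of independent Bernoulli variables with means
$z\bq^\nu/(1+z\bq^\nu)$, for $\nu\in\N^r$. Then $Z$ has mean $n$ and variance
$\sigma^2$, and
\[
s_{(1^n)}(\bq^\nu:\nu\in\N^r)=\Pr(Z=n)\,z^{-n}\prod_\nu(1+z\bq^\nu).
\]
We have $z\to\infty$. For each $j$ with $zq_2^j\ge1$, there is an $i$ with
$q_1\le zq_1^iq_2^j\le1$. Hence $\sigma\to\infty$. For a finite sum of independent
Bernoulli variables, the point probabilities differ from the corresponding normal
density by at most an absolute constant divided by the variance (see \cite{P}).
This bound passes to convergent infinite sums. So
$\Pr(Z=n)\sim1/(\sigma\sqrt{2\pi})$, and (iii) follows from (ii).
\end{proof}

Freeness also gives the lowest coefficients exactly.

\begin{cor}\label{cor:exact}
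In the setting of Theorem \ref{thm:main1}, let $\delta$ be the lowest total degree
of $U$, and suppose that $\binom{k+r}r\le n+1$. Then the power series
$\cH(\overline U;\bq)$ and $E(\bq)\cH(U;\bq)$ agree in all total degrees up to
$\delta+k$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main1}(i) with $D=\{\nu:1\le|\nu|\le k\}$. The remaining
power sums, and the remaining factors of $E$, have no effect in these degrees.
\end{proof}

\begin{exmp}
Let $r=2$, $n=5$ and $k=2$, and set $t=q$. Then
$\cH(A^1;q,q)=3q^6+14q^7+46q^8+\cdots$ and $E(q,q)=1-2q-2q^2+\cdots$. Their product
is $3q^6+8q^7+12q^8+\cdots$, and these are the three lowest terms of
$C_5^{(1)}(q,q)$.
\end{exmp}

\section{Growth Rates of the Coefficients of $C^{(m)}_n(q,t)$}
We prove Theorem \ref{thm:main2} through an upper bound (Proposition
\ref{prop:upper}) and a lower bound (Proposition \ref{prop:lower}). Both use a
limit shape for the profile, in the manner of the variational theory of random
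partitions \cite{V}. The upper bound comes from concavity. The lower bound first
produces many words whose statistics are somewhat too small, and then uses the
Completion Lemma (Lemma \ref{lem:completion}) to reach $(d_1,d_2)$ exactly.

Throughout this section $m\ge1$ is fixed, and $n$ may tend to infinity along a
subsequence. For $x,y\ge0$ put
\[
g(x)=-\int_0^x\log(1-e^{-s})\,ds,\qquad G(x,y)=g(x)+g(y)-g(x+y),
\]
\[
F(x,y)=G(x,y)-\frac{y^2}2,\qquad\psi(x)=F(x,mx).
\]
Then $\psi(0)=0$ and $\psi'=\varphi$. The partial derivatives of $F$ at $(x,mx)$
are
\[
\varphi_1(x)=\log\frac{1-e^{-(m+1)x}}{1-e^{-x}},\qquad
\varphi_2(x)=\log\frac{1-e^{-(m+1)x}}{1-e^{-mx}}-mx.
\]
They satisfy $\varphi_1+m\varphi_2=\varphi$. All three functions extend
analytically to $x=0$, with $\varphi(0)=\kappa$ and $\varphi'(0)=-m(m+1)$.

\begin{lem}\label{lem:concave}
{\rm(i)} We have $\varphi'\le-m^2$ on $[0,\infty)$. For all $x,y,z\ge0$,
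\[
F(x,y)\le\psi(z)-z\varphi(z)+\varphi_1(z)x+\varphi_2(z)y.
\]

{\rm(ii)} Let $v$ be a profile of size $n$, and let $0<\beta\le1/2$. Then
\[
\log Q_v(e^{-\beta})\le\frac{\beta mn}2+\frac1\beta\sum_{i\ge0}F(\beta v_i,\beta u_i).
\]
If $v_i>0$ exactly for $0\le i\le L$, then the two sides differ by
$O(L\log(1/\beta))$.
\end{lem}
\begin{proof}
(i) Put $w(x)=-g''(x)=1/(e^x-1)$. For $x,y>0$, the Hessian of $-G$ has diagonal
entries $w(x)-w(x+y)>0$ and $w(y)-w(x+y)>0$, and off-diagonal entry $-w(x+y)$. Its
determinant is nonnegative because
\[
\frac1{w(x+y)}=e^{x+y}-1\ge(e^x-1)+(e^y-1)=\frac1{w(x)}+\frac1{w(y)}.
\]
So $G$ is concave. Hence $F$ is concave and $\psi''\le-m^2$. For $z>0$, the stated
inequality says that $F$ lies below its tangent plane at $(z,mz)$. The case $z=0$
follows by continuity.

(ii) Put $t=e^{-\beta}$. For integers $a,b\ge0$,
\[
\log\qbin{a+b}a=\sum_{j=1}^a\omega(j),\qquad
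\omega(s)=\log\frac{1-e^{-\beta(b+s)}}{1-e^{-\beta s}}.
\]
The function $\omega$ is nonnegative and nonincreasing, and
$\int_0^a\omega=G(\beta a,\beta b)/\beta$. So the sum is at most this integral. It
falls short by at most $\int_0^1\omega\le g(\beta)/\beta=O(\log(1/\beta))$. For
$b\ge1$, the ratio of $\qbin{a+b-1}a$ to $\qbin{a+b}a$ is $(1-t^b)/(1-t^{a+b})$,
which lies in $[1-t,1]$. Now substitute into \eqref{eq:loehr} and use the
definition of $f(v)$. The term $i=0$ vanishes because $u_0=0$.
\end{proof}

Fix $X>0$, and abbreviate $J_1=J_1(X)$ and $J_2=J_2(X)$. Put
$a_*=\kappa-\varphi(X)$. Define the limit shape $\xi:[0,\infty)\to[0,X]$ by
\begin{equation}\label{eq:shape}
\varphi(\xi(a))=\varphi(X)+\min(a,a_*).
\end{equation}
By Lemma \ref{lem:concave}(i), $\xi$ is Lipschitz and nonincreasing. It vanishes
exactly on $[a_*,\infty)$. For $0\le x\le X$, we have $\xi(a)>x$ if and only if
$a<\varphi(x)-\varphi(X)$. Fubini's theorem and \eqref{eq:shape} therefore give
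\begin{equation}\label{eq:integrals}
\begin{aligned}
\int_0^\infty\xi\,da&=J_1,&
\int_0^\infty\psi(\xi)\,da&=2J_2+\varphi(X)J_1,\\
\int_0^\infty a\,\xi\,da&=J_2,&\qquad
\int_0^\infty\xi\,\varphi(\xi)\,da&=J_2+\varphi(X)J_1.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:upper}
Suppose that $d_1,d_2=o(n^2)$ and $d_1d_2/n^3\to\theta<\infty$. Then for every
$X>0$,
\[
\limsup\frac1n\log\dim M^{(m)}_{d_1,d_2}\le
\varphi(X)+\frac{J_2}{J_1}+2\sqrt{J_1\theta}.
\]
When $\theta=\Theta(X)$, the right side equals $S(X)$.
\end{prop}
\begin{proof}
Fix $\theta'>\theta$. For large $n$, choose $T\le\sqrt{\theta'n^3}$ so that the
numbers $\delta_j=\max(d_j,T)$ satisfy $\delta_1\delta_2=\theta'n^3$. Put
\[
\alpha=n\sqrt{J_1\theta'}/\delta_1,\qquad\beta=n\sqrt{J_1\theta'}/\delta_2.
\]
Then $\alpha\beta n=J_1$. Both $\delta_j$ are $o(n^2)$, so both $\delta_j/n$ tend
to infinity. Hence $\alpha,\beta\to0$.

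Let $v$ be any profile of size $n$ and area $d_1$. In Lemma \ref{lem:concave}(ii),
bound the $i$-th term by Lemma \ref{lem:concave}(i) with $z=z_i=\xi(\alpha i)$.
Since $\varphi_2\circ\xi$ is Lipschitz,
\[
\sum_i\varphi_2(z_i)u_i=\sum_iv_i\sum_{j=1}^m\varphi_2(z_{i+j})
=m\sum_iv_i\varphi_2(z_i)+O(\alpha n).
\]
We obtain, uniformly in $v$,
\[
\log Q_v(e^{-\beta})\le\frac1\beta\sum_i\bigl(\psi(z_i)-z_i\varphi(z_i)\bigr)
+\sum_iv_i\varphi(z_i)+o(n).
\]
By \eqref{eq:integrals}, the first term is
$(J_2+o(1))/(\alpha\beta)=nJ_2/J_1+o(n)$. By \eqref{eq:shape}, the second is at
most $n\varphi(X)+\alpha d_1$. Also $[t^{d_2}]Q_v\le e^{\beta d_2}Q_v(e^{-\beta})$
and $\alpha d_1+\beta d_2\le2n\sqrt{J_1\theta'}$. Thus
\[
\frac1n\log\,[t^{d_2}]Q_v\le\varphi(X)+\frac{J_2}{J_1}+2\sqrt{J_1\theta'}+o(1).
\]

A profile of size $n$ and area $d_1$ is determined by a partition of $d_1$. So
there are at most $e^{O(\sqrt{d_1})}=e^{o(n)}$ such profiles. Sum over them, use
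\eqref{eq:known}, and let $\theta'$ decrease to $\theta$. The last assertion holds
because $\sqrt{J_1\Theta(X)}=J_2/J_1$.
\end{proof}

\begin{lem}[Completion Lemma]\label{lem:completion}
Let $a$ and $b$ be positive integers depending on $n$, with $a,b=o(n^2)$ and
$ab\ge2m^2n^3$. For all large $n$, some $m$-Dyck word $\gamma$ of length $n$ has
$\area(\gamma)=a$ and $\dinv_m(\gamma)=b$.
\end{lem}
\begin{proof}
Put $L=\lceil4a/n\rceil$. The hypotheses give $L\to\infty$ and $L=o(n)$. We use
five \emph{fixed} copies of each of the letters $0,\dots,L$, together with
$k=n-5(L+1)$ \emph{movable} letters.

Put $h=\lceil4k/L\rceil$, and start with the movable letters $\lfloor j/h\rfloor$
for $0\le j<k$. Each is less than $L/4$, and their sum is at most
$kL/8=(\frac12+o(1))a$. The fixed letters have sum $o(a)$. Add $1$ to the movable
letters in cyclic order until the sum of all the letters is $a$. Each movable
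letter is raised by $c$ or $c+1$, where $c\le a/k=(\frac14+o(1))L$. So all letters
remain at most $L$, and the resulting profile $v$ satisfies
\[
\max_iv_i\le2h+5\le2n^2/a+7=o(n).
\]
Since $\sum_iu_i=mn$, for large $n$ we get
\[
f(v)\le\tfrac12m^2n\max_iv_i\le2m^2n^3/a\le b.
\]

Now repeatedly choose two movable letters that differ by at least $2$, and move
each one step toward the other. This preserves the area, does not increase $v_0$,
and changes $f(v)$ by at most $2n$. The sum of the squares of the letters
decreases, so the process stops. At that point at least $k/2$ letters are equal,
and so $f(v)>b$. Hence some profile along the way satisfies $f(v)\le b<f(v)+2n$.

By \eqref{eq:loehr}, the exponents that occur in $Q_v$ fill an interval starting
at $f(v)$. Its length is $\sum_{i=1}^Lv_i(u_i-1)\ge4(n-v_0)\ge2n$. This interval
contains $b$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $X>0$. Suppose that $d_1,d_2=o(n^2)$ and $\liminf d_1d_2/n^3>\Theta(X)$. Then
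$M^{(m)}_{d_1,d_2}\ne0$ for large $n$, and
\[
\liminf\frac1n\log\dim M^{(m)}_{d_1,d_2}\ge S(X).
\]
\end{prop}
\begin{proof}
Fix a small $\varepsilon\in(0,1/2)$ and put $N=(1-\varepsilon)n$. Let
$\delta_j=\rho d_j$, where $\rho>0$ is chosen so that
$\delta_1\delta_2=\Theta(X)N^3$. There is a constant $c>0$, independent of
$\varepsilon$, such that $\rho\le1-2c$ for large $n$. Put
\[
\alpha=\frac{NJ_2}{J_1\delta_1},\qquad\beta=\frac{NJ_2}{J_1\delta_2}.
\]
Then $\alpha\beta N=J_1$, and $\alpha,\beta\to0$ as before.

Consider the profile $v_i=\lceil\xi(\alpha i)/\beta\rceil$. It is positive exactly
on an interval $0\le i\le L$, where $L\le a_*/\alpha$. By \eqref{eq:integrals}, its
size $n_0$ and its area $a_0$ satisfy
\[
n_0\sim\frac{J_1}{\alpha\beta}=N,\qquad a_0\sim\frac{J_2}{\alpha^2\beta}=\delta_1.
\]

We first find a large coefficient of $Q_v$. We have
$\beta v_i=\xi(\alpha i)+O(\beta)$ for all $i$, and
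$\beta u_i=m\xi(\alpha i)+O(\alpha+\beta)$ for $i\ge m$. Also
$L\log(1/\beta)=O(n\beta\log(1/\beta))=o(n)$. So for each fixed $y>0$, Lemma
\ref{lem:concave}(ii) gives
\[
\frac1N\log Q_v(e^{-y\beta})\longrightarrow
\Psi(y):=\frac1{yJ_1}\int_0^\infty\psi(y\,\xi(a))\,da.
\]
The function $\Psi$ is differentiable. By \eqref{eq:integrals},
\[
\Psi(1)=\varphi(X)+2J_2/J_1,\qquad\Psi'(1)=-J_2/J_1.
\]

Let $Z$ be the random variable with
$\Pr(Z=b)=e^{-\beta b}\,[t^b]Q_v/Q_v(e^{-\beta})$. For $s$ near $0$, we have
$N^{-1}\log\mathbb E\,e^{-s\beta Z}\to\Psi(1+s)-\Psi(1)$. Markov's inequality,
applied with small $s$ of each sign, shows that $\beta Z/N\to J_2/J_1$ in
probability. Equivalently, $Z/\delta_2\to1$ in probability. As $Z$ takes at most
$mn^2$ values, there is an integer $b_0\sim\delta_2$ with
$\Pr(Z=b_0)\ge1/(2mn^2)$. Therefore
\begin{equation}\label{eq:many}
\log\,[t^{b_0}]Q_v\ge N\Psi(1)+\beta b_0-o(n)=NS(X)-o(n).
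\end{equation}

It remains to reach the exact statistics. Put
\[
n'=n-n_0\sim\varepsilon n,\qquad a=d_1-a_0-(L+m)n',\qquad b=d_2-b_0.
\]
We have $(L+m)n'=O(\varepsilon n/\alpha)=O(\varepsilon\delta_1)$, with a constant
that depends only on $m$ and $X$. So if $\varepsilon$ is small enough, then for
large $n$ we have $cd_1\le a\le d_1$, $cd_2\le b\le d_2$, and
\[
ab\ge c^2\Theta(X)n^3\ge2m^2(n')^3.
\]
Lemma \ref{lem:completion} provides an $m$-Dyck word $\gamma'$ of length $n'$ with
$\area(\gamma')=a$ and $\dinv_m(\gamma')=b$.

Let $\gamma$ be any $m$-Dyck word with profile $v$ and $\dinv_m(\gamma)=b_0$. Add
$L+m$ to every letter of $\gamma'$, and insert the result into $\gamma$ directly
after the last letter $L$. This produces an $m$-Dyck word of length $n$ and area
$d_1$. An inserted letter exceeds an old letter by at least $m$. Such a pair could
contribute to $\dinv_m$ only if a letter $L+m$ preceded a letter $L$, and this does
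not happen. So the new word has $\dinv_m$ equal to $b_0+b=d_2$.

The construction is injective in $\gamma$. By \eqref{eq:known} and
\eqref{eq:many}, the lower limit is at least $(1-\varepsilon)S(X)$. Let
$\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:theta}
The function $\Theta$ is strictly decreasing. The pair $(\Theta(X),S(X))$ tends to
$(2m(m+1)/9,\,\kappa)$ as $X\to0$, and to $(2m^2/9,\,0)$ as $X\to\infty$. Moreover
$S\ge0$.
\end{lem}
\begin{proof}
Put $c=-\varphi'(0)=m(m+1)$. As $X\to0$, we have $J_1\sim cX^2/2$ and
$J_2\sim c^2X^3/6$. This gives the first limit. Next,
$\varphi(x)=-m^2x+O(e^{-x})$ on $[0,\infty)$. So as $X\to\infty$,
\[
J_1=m^2X^2/2+O(1),\qquad J_2=m^4X^3/6+O(X).
\]
This gives the second limit.

Let $X,X'>0$ and $\theta>\Theta(X)$, and take
$d_1=d_2=\lfloor\sqrt{\theta n^3}\rfloor$. Apply Proposition \ref{prop:lower} with
$X$ and Proposition \ref{prop:upper} with $X'$. Then let $\theta$ decrease to
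$\Theta(X)$. Writing $\Phi=\varphi+J_2/J_1$, we get
\[
\max(0,S(X))\le\Phi(X')+2\sqrt{J_1(X')\Theta(X)}.
\]
Recall that $S=\Phi+2\sqrt{J_1\Theta}$. Taking $X'=X$ gives $S(X)\ge0$. Adding the
inequality to the one with $X$ and $X'$ exchanged gives
\[
\Bigl(\sqrt{J_1(X')}-\sqrt{J_1(X)}\Bigr)
\Bigl(\sqrt{\Theta(X)}-\sqrt{\Theta(X')}\Bigr)\ge0.
\]
Since $J_1'(X)=-X\varphi'(X)>0$, the function $\Theta$ is nonincreasing. It is real
analytic and nonconstant, so it is strictly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Lemma \ref{lem:theta}, $\eta_m$ is well defined, nonnegative and continuous on
$[0,\infty]$. By compactness, it suffices to treat sequences with
$d_1,d_2=o(n^2)$ and $d_1d_2/n^3\to\theta\in[0,\infty]$.

If $\theta=\Theta(X)$, Proposition \ref{prop:upper} gives the upper bound $S(X)$.
Proposition \ref{prop:lower} gives the lower bound $S(X')$ for every $X'>X$, and we
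let $X'\to X$.

If $\theta\le2m^2/9$, Proposition \ref{prop:upper} gives the upper bound $S(X)$ for
every $X$, and we let $X\to\infty$.

If $\theta\ge2m(m+1)/9$, Proposition \ref{prop:lower} gives the lower bound $S(X)$
for every $X$, and we let $X\to0$. The matching upper bound is
$C_n^{(m)}(1,1)\le\binom{mn+n}n\le e^{\kappa n}$.
\end{proof}

\section{Conjectures}
Our treatment of the powers $I^m$ uses the smoothness of $\Hilb^n(\C^2)$ and
Theorem \ref{thm:haiman}, so it does not extend to $r\ge3$. The limit may hold
there even where freeness does not.

\begin{conj}
Fix $r\ge3$, $m\ge1$ and $\bq\in(0,1)^r$. Then, uniformly in $\lambda\vdash n$,
\[
\lim_{n\to\infty}\cH(\overline U{}^{(m)}_\lambda;\bq)/\cH(U^{(m)}_\lambda;\bq)=E(\bq).
\]
\end{conj}

The next statement is the case $m=1$ of Theorem \ref{thm:main2} when $r=2$. We
have no proof for larger $r$.

\begin{conj}
Fix $r\ge3$ and positive reals $c_1,\dots,c_r$, and let
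$d_j=\lfloor c_jn^{1+1/r}\rfloor$. Let $a_n$ be the coefficient of
$q_1^{d_1}\cdots q_r^{d_r}$ in $F_{(1^n)}(\bq)$. Then $\frac1n\log(1+a_n)$
converges, and its limit depends only on $r$ and the product $c_1\cdots c_r$.
\end{conj}

\section{Appendix: The Known Identifications}
\emph{Equation \eqref{eq:known}.}
The right side equals $\langle\nabla^me_n,e_n\rangle$ by Haiman's results; see
\cite[Proposition 6.1.1]{HHLRU} and \cite[\S7]{LLL}. The left side equals the same
scalar product by the case $(mn+1,n)$ of the rational shuffle theorem \cite{M}.
The statistic in (a) is the one from \cite{L}. Its equality with the statistic on
partitions is shown in \cite[Lemma 6.3.3]{HHLRU}.
\medskip

\emph{The module $M^{(m)}$ in {\rm(c)}.}
The space $A^m$ is a $\Lambda$-module, and $I^m=RA^m$. For $h\in R$ and $a\in A^m$,
the projection onto the $\sgn^{\otimes m}$-isotypic part sends $ha$ to $\bar ha$,
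where $\bar h$ is the $S_n$-average of $h$. So the $\sgn^{\otimes m}$-isotypic parts
of $I^m$ and $\mathfrak mI^m$ are $A^m$ and $\Lambda_+A^m$. Since
$I^m=A^m+\mathfrak mI^m$, we get $M^{(m)}\cong A^m/\Lambda_+A^m$.
\medskip

\emph{Equation \eqref{eq:loehr}.}
Deleting all copies of the largest letter $i\ge1$ from an $m$-Dyck word leaves an
$m$-Dyck word. Conversely, copies of $i$ can be inserted into an $m$-Dyck word with
smaller letters exactly as runs that directly follow letters in
$\{i-m,\dots,i-1\}$. There are $u_i$ such letters. The insertion increases the
second term of $\dinv_m$ by the number of pairs in which a new letter precedes one
of them. Each new letter precedes between $0$ and $u_i-1$ of them, and the
multiset of these numbers is arbitrary and determines the insertion. This gives
the $i$-th factor of \eqref{eq:loehr}. The first term of $\dinv_m$ is $f(v)$.
\medskip

\emph{Theorem \ref{thm:haiman}.}
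Let $\mathcal B$ be the tautological bundle. By \cite[Theorem 2.1]{H02}, the bundle
$\mathcal P\otimes\mathcal B^{\otimes l}$ has no higher cohomology, and its global
sections form the polygraph ring $R(n,l)$. The bundle $\mathcal O(m)$ is the summand
of $\mathcal B^{\otimes mn}$ that alternates in each of $m$ groups of $n$ factors.
The corresponding summand of $R(n,mn)$ is identified with $I^m$ in
\cite[\S4]{H01}.

\begin{thebibliography}{99}

\bibitem{B} F.~Bergeron, {\em Multivariate diagonal coinvariant spaces for complex
reflection groups}, Adv. Math. \textbf{239} (2013), 97--108.

\bibitem{BP} F.~Bergeron, L.-F.~Pr\'eville-Ratelle, {\em Higher trivariate diagonal
harmonics via generalized Tamari posets}, J. Comb. \textbf{3} (2012), 317--341.

\bibitem{Br} J.~Brian\c con, {\em Description de $\mathrm{Hilb}^n\C\{x,y\}$},
Invent. Math. \textbf{41} (1977), 45--89.

\bibitem{Ca1} I.~Cavey, {\em Effective divisors and Newton--Okounkov bodies of
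Hilbert schemes of points on toric surfaces}, arXiv:2203.02843.

\bibitem{Ca2} I.~Cavey, {\em $q,t$-Catalan measures}, arXiv:2210.07112.

\bibitem{CWW} W.~Y.~C.~Chen, C.~J.~Wang, L.~X.~W.~Wang, {\em The limiting
distribution of the coefficients of the $q$-Catalan numbers}, arXiv:0708.2574.

\bibitem{Ch} C.~Chevalley, {\em Invariants of finite groups generated by
reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

\bibitem{E} E.~Ercan, {\em Counterexamples to Haiman's conjectures in every
dimension greater than two}, arXiv:2611.41207.

\bibitem{GHag} A.~Garsia, J.~Haglund, {\em A proof of the $q,t$-Catalan positivity
conjecture}, Discrete Math. \textbf{256} (2002), 677--717.

\bibitem{GH} A.~Garsia, M.~Haiman, {\em A remarkable $q,t$-Catalan sequence and
$q$-Lagrange inversion}, J. Algebraic Combin. \textbf{5} (1996), 191--244.

\bibitem{HHLRU} J.~Haglund, M.~Haiman, N.~Loehr, J.~Remmel, A.~Ulyanov, {\em A
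combinatorial formula for the character of the diagonal coinvariants}, Duke Math.
J. \textbf{126} (2005), 195--232.

\bibitem{H94} M.~Haiman, {\em Conjectures on the quotient ring by diagonal
invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem{H01} M.~Haiman, {\em Hilbert schemes, polygraphs and the Macdonald
positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{H02} M.~Haiman, {\em Vanishing theorems and character formulas for the
Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002),
371--407.

\bibitem{HP} N.~Haug, T.~Prellberg, {\em Uniform asymptotics of area-weighted Dyck
paths}, arXiv:1412.5108.

\bibitem{Haw} G.~Hawkes, {\em Dyck symmetric functions and applications to
$q,t$-Catalan polynomials}, arXiv:2605.13003.

\bibitem{LL} K.~Lee, L.~Li, {\em $q,t$-Catalan numbers and generators for the
radical ideal defining the diagonal locus of $(\C^2)^n$}, Electron. J. Combin.
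\textbf{18} (2011), Paper 158.

\bibitem{LLL} K.~Lee, L.~Li, N.~Loehr, {\em Limits of modified higher $q,t$-Catalan
numbers}, arXiv:1110.5850.

\bibitem{L} N.~Loehr, {\em Conjectured statistics for the higher $q,t$-Catalan
sequences}, Electron. J. Combin. \textbf{12} (2005), Paper 9.

\bibitem{M} A.~Mellit, {\em Toric braids and $(m,n)$-parking functions}, Duke Math.
J. \textbf{170} (2021), 4123--4169.

\bibitem{P} J.~Pitman, {\em Probabilistic bounds on the coefficients of polynomials
with only real zeros}, J. Combin. Theory Ser. A \textbf{77} (1997), 279--303.

\bibitem{V} A.~Vershik, {\em Statistical mechanics of combinatorial partitions, and
their limit shapes}, Funct. Anal. Appl. \textbf{30} (1996), 90--105.

\bibitem{W} H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\end{thebibliography}
\end{document}
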